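\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\Nb}{\mathcal N}
\newcommand{\Par}{\mathcal P}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\bdy}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\CR}{CR}
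\DeclareMathOperator{\Var}{Var}

\title{Dynamical CLE$_4$:\\ level sets of the Gaussian free field at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the level sets of the planar Gaussian free field (GFF) can be defined at all times simultaneously when the field evolves by its Ornstein--Uhlenbeck dynamics.
More precisely, we construct the two-valued sets of the field, which include the CLE$_4$ carpet, for all times and all heights.
Waiting for a time $\delta$ moves these sets by no more than a change of heights of order $\delta^{1/3}(\log\delta^{-1})^{2/3}$, up to a spatial error which can be taken to be any power of $\delta$.
It follows that the union of the CLE$_4$ carpets over all times has Hausdorff dimension $15/8$, the same as a single carpet, and that a given point is never visited.
The sign of the loop around such a point does change, at a set of times of dimension at most $2/3$.
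The proof rests on a comparison between the two-valued sets of two correlated GFFs.
We end with some open problems.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec-intro}

The Gaussian free field (GFF) is the canonical random height function in two dimensions. In this paper it is the centered Gaussian generalized function $\Phi$ on the unit disk $\D$ with zero boundary conditions and covariance
\[
G(z,w)=\log\left|\frac{1-z\ol w}{z-w}\right| .
\]
Although $\Phi$ has no pointwise values, Schramm and Sheffield~\cite{ss-discrete,ss-contour} showed that it has \textbf{level lines}. These are SLE$_4$-type curves, determined by the field, across which the field jumps by $2\lambda$, where $\lambda:=\pi/2$. See also~\cite{dubedat,wang-wu}. By drawing many level lines one obtains the following sets, which were introduced by Aru, Sep\'ulveda and Werner~\cite{asw}.

\begin{defn}\label{def-tvs}
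Let $\Par:=\{(a,b)\in(0,\infty)^2: a+b\geq\pi\}$. For $(a,b)\in\Par$, the \textbf{two-valued set} $\A_{-a,b}(\Phi)$ is the unique thin local set of $\Phi$ which is connected, contains $\bdy\D$, and is such that $\Phi$ has boundary value $-a$ or $b$ in each complementary connected component. This value is the \textbf{label} of the component.
\end{defn}

Local sets are reviewed in Section~\ref{sec-prelim}. One should think of $\A_{-a,b}(\Phi)$ as the set of points joined to $\bdy\D$ by a path on which $-a\le\Phi\le b$. By a theorem of Miller and Sheffield (see~\cite[Section 4]{asw}), $\A_{-\pi,\pi}(\Phi)$ is the carpet of a conformal loop ensemble with parameter $4$ (CLE$_4$).

Like any Gaussian measure, the law of the GFF comes with a reversible dynamics.

\begin{defn}\label{def-ou}
The \textbf{Ornstein--Uhlenbeck GFF} is the stationary centered Gaussian process $(\Phi_t)_{t\in\R}$ in which $\Phi_s(z)$ and $\Phi_t(w)$ have covariance $e^{-|s-t|}G(z,w)$.
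\end{defn}

This conformally invariant process appears in~\cite[Remark 2.16]{shef-gff}. The study of its geometry was begun recently by Espinosa Vergara and Sep\'ulveda~\cite{es-thick}, who treated its thick points. There is a long tradition of asking which almost sure properties of a random object hold at all times of such a dynamics: see~\cite{fukushima} for Brownian motion, \cite{hps,schramm-steif,gps} for critical percolation, and~\cite{gv} for a smooth Gaussian field. For the level sets of the GFF, the basic questions are the following.
\begin{enumerate}
\item The set $\A_{-a,b}(\Phi_t)$ is defined only off a null event which depends on $t$. Is there a canonical way to define it for all $t$ at once, and in what sense is it continuous in $t$?
\item Which points does it visit as $t$ varies?
\item How large is the set of times at which it changes abruptly?
\end{enumerate}
As far as we know, even the first question has been open. The obstacle is that level lines are shown to be functions of the field by an abstract uniqueness argument. This implies that $t\mapsto\A_{-a,b}(\Phi_t)$ is continuous in probability, but it gives no rate, and so says nothing about sample paths. Lattice approximations do not give a rate in any obvious way either. On a lattice with mesh size $1/N$, the field is of order one along a level line, whereas in time $\delta$ it changes by about $\sqrt{\delta\log N}$ at a typical vertex.

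\subsection{Main result: two-valued sets at all times}

Our main theorem answers the first question. We write $\Nb_\ep(S)$ for the closed $\ep$-neighborhood of a set $S$.

\begin{thm}[Main result]\label{thm-main}
Let $(\Phi_t)$ be the Ornstein--Uhlenbeck GFF. There is a family of random compact connected sets $\{A_t(a,b): t\in\R,\ (a,b)\in\Par\}$ with the following properties.
\begin{enumerate}[$(i)$]
\item For each fixed $(t,a,b)$, a.s.\ $A_t(a,b)=\A_{-a,b}(\Phi_t)$.
\item Almost surely, for all $(t,a,b)$, the set $A_t(a,b)$ is non-decreasing in $a$ and $b$ and equals $\bigcap_{u>0}A_t(a+u,b+u)$.
\item For each $L,p\geq3$ there are a constant $C$ and a random $\delta_0>0$ such that a.s.\ the following holds. If $s,t\in[-L,L]$, $|s-t|\le\delta\le\delta_0$, and $(a,b)\in\Par\cap[0,L]^2$, then
\begin{equation}\label{eqn-main}
A_t(a,b)\subset\Nb_{\delta^p}\big(A_s(a+u,b+u)\big),\qquad u:=C\delta^{1/3}(\log\delta^{-1})^{2/3}.
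\end{equation}
\end{enumerate}
Any two families with these properties a.s.\ agree for all $(t,a,b)$.
\end{thm}

In particular, the subset $\{(a,b,z):z\in A_t(a,b)\}$ of $\Par\times\ol\D$ moves H\"older continuously in time, locally in $(a,b)$. We deduce Theorem~\ref{thm-main} from an estimate for two fields, which can be read as a quantitative form of the statement that level lines are determined by the GFF.

\begin{thm}[Comparison of correlated fields]\label{thm-compare}
For each $L\geq 1$ there is a constant $C_0$ such that the following is true. Let $(a,b)\in\Par\cap[0,L]^2$ and suppose that
\begin{equation}\label{eqn-range}
0<\ep\le u\le \frac1{C_0}\quad\text{and}\quad 0<\theta\le\frac{u^{3/2}}{C_0\log\ep^{-1}} .
\end{equation}
Let $\Phi,\Psi$ be independent GFFs and let $\Phi':=\cos\theta\,\Phi+\sin\theta\,\Psi$. With probability at least $1-\ep$,
\[
\A_{-a,b}(\Phi')\subset\Nb_\ep\big(\A_{-a-3u,\,b+3u}(\Phi)\big).
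\]
\end{thm}

For fixed $u$, both the spatial error and the failure probability are thus exponentially small in $1/\theta$.

\subsection{Applications and ideas of the proof}

The exponential bound in Theorem~\ref{thm-compare} leads to a sharp answer to the second question.

\begin{thm}\label{thm-union}
For each $(a,b)\in\Par$, a.s.
\[
\dim_{\mathrm H}\bigcup_{t\in\R}A_t(a,b)=2-\frac{\pi^2}{2(a+b)^2}.
\]
In particular, the union of the CLE$_4$ carpets over all times has dimension $15/8$. Moreover, for each $z\in\D$ and $L>0$, a.s.\ $z$ lies at positive distance from $\bigcup_{|t|\le L}A_t(a,b)$.
\end{thm}

The number on the right is the dimension of a single two-valued set~\cite{ssv}. So the loops do not sweep through the disk, as the contours of a smoothly evolving function would. Our last theorem concerns the third question. Say that $t$ is a \textbf{flip time} for $z\in\D$ if every neighborhood of $t$ contains dyadic times at which the CLE$_4$ loop around $z$ has label $\pi$ and dyadic times at which it has label $-\pi$.

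\begin{thm}\label{thm-times}
For each $z\in\D$, a.s.\ the set of flip times for $z$ is non-empty and has Hausdorff dimension at most $2/3$. Furthermore, a.s.\ $t\mapsto A_t(\pi,\pi)$ is continuous for the Hausdorff distance at every time outside of a set of Hausdorff dimension at most $2/3$.
\end{thm}

\begin{remark}
We do not prove that the exponents $1/3$ and $2/3$ are optimal. We also construct $A_t(a,b)$ only as a compact set, and do not show that its complementary components are bounded by curves at every time. See Section~\ref{sec-open}.
\end{remark}

Let us describe the proof of Theorem~\ref{thm-compare}. Let $O$ be a complementary component of the two-valued set of $\Phi$, with label $b+3u$. Inside $O$, the rotated field $\Phi'$ is the sum of a constant close to $b+3u$, a zero-boundary GFF $\Gamma$, and $\sin\theta$ times a harmonic function $\mathfrak h$ independent from $\Gamma$. This way of decomposing a linear combination of two fields inside the level loops of one of them is used by Ang and Gwynne~\cite{ag} to couple CLE$_4$ with supercritical Liouville quantum gravity.

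If $\mathfrak h$ were absent, the standard monotonicity argument would show that the level lines which make up $\A_{-a,b}(\Phi')$ cannot enter $O$. But $\mathfrak h$ is unbounded near every point of $\bdy O$. We therefore replace $\bdy O$ by a barrier inside $O$, built from two level lines of $\Gamma$. By giving up a height $u$, we can take these to be SLE$_4(\rho)$-type curves with $\rho>0$ of order $u$. Such curves stay at conformal distance roughly $e^{-1/u}$ from $\bdy O$, and they get this close in only a few places. Hence $\mathfrak h$ is roughly of size $u^{-1/2}$ on the barrier, and the barrier works once $\theta u^{-1/2}\ll u$.

\section{Two-valued sets of correlated fields}
\label{sec-core}

In this section we prove Theorem~\ref{thm-compare}. Section~\ref{sec-prelim} lists the known results that we use. Section~\ref{sec-hit} shows that a level line cannot hit a curve along which the field is too high. Section~\ref{sec-barrier} constructs the barriers, and Section~\ref{sec-compare} combines these ingredients.

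\subsection{Local sets, level lines and two-valued sets}
\label{sec-prelim}

By a \textbf{local set} of a GFF $\Phi$ we mean a random compact connected set $A$ with $\bdy\D\subset A\subset\ol\D$, coupled with $\Phi$ so that $\Phi=\Phi_A+\Phi^A$. Here $\Phi_A$ is a generalized function which equals a harmonic function $h_A$ on $\D\setminus A$, and given $(A,\Phi_A)$ the field $\Phi^A$ is a zero-boundary GFF on $\D\setminus A$. A local set need not be determined by $\Phi$. When we call a curve local, we add the domain boundary to it. The first two facts below can be found in~\cite[Section 3]{ss-contour}, \cite[Section 3]{ig1} and~\cite[Section 2]{als}, and the third in~\cite{ss-contour,wang-wu}.

\begin{itemize}
\item[(L1)] If $A$ is local for $\Phi$ and, conditionally on $(A,\Phi_A)$, the set $A'$ is local for $\Phi^A$, then $A\cup A'$ is local for $\Phi$, and the two harmonic functions add.
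\item[(L2)] If $A,A'$ are local for $\Phi$ and one of them is determined by $\Phi$, then $A\cup A'$ is local. Conditionally on $(A,\Phi_A)$, the closure of $A'\setminus A$ is local for $\Phi^A$, with harmonic function $h_{A\cup A'}-h_A$. This function tends to zero at each point of $A$ at positive distance from $A'\setminus A$.
\item[(L3)] Let $\rho>0$, let $\Phi$ be a zero-boundary GFF on the upper half-plane $\HH$, and let $v$ be the bounded harmonic function with boundary values $-\lambda$ on $\R_-$ and $\lambda(1+\rho)$ on $\R_+$. The level line $\gamma$ of $\Phi+v$ from $0$ to $\infty$ is a local set determined by $\Phi$. It is an SLE$_4(\rho)$ with force point $0^+$, so it is simple and avoids $\R\setminus\{0\}$. Moreover, $\Phi_\gamma+v$ is the bounded harmonic function with boundary values $-\lambda$ on the left side of $\gamma$, $\lambda$ on its right side, and $v$ on $\R$.
\end{itemize}

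We write $\CR(z,U)$ for the conformal radius seen from $z$ of the component of $U$ containing $z$. The set $\A_{-a,b}=\A_{-a,b}(\Phi)$ is determined by $\Phi$ and has the following properties~\cite{asw,as}.

\begin{itemize}
\item[(T1)] If $a\le a'$ and $b\le b'$, then a.s.\ $\A_{-a,b}\subset\A_{-a',b'}$. In a complementary component of $\A_{-a,b}$ with label $c$, the larger set is the two-valued set with parameters $(a'+c,b'-c)$ of the zero-boundary part of the field. If one of these two parameters is zero, nothing is added in that component.
\item[(T2)] For $z\in\D$, let $T(a,b):=\log\CR(z,\D)-\log\CR(z,\D\setminus\A_{-a,b})$. Then $T(a,b)$ and the label at $z$ have the joint law of the exit time and exit point from $(-a,b)$ of a standard Brownian motion started at $0$.
\item[(T3)] The set $\A_{-a,b}$ is the closure of $\bdy\D\cup\bigcup_k\eta_k$ for a sequence of simple curves $\eta_1,\eta_2,\dots$ determined by $\Phi$. Each $\eta_k$ is a level line which starts and ends on $\bdy\D\cup\eta_1\cup\dots\cup\eta_{k-1}$. For each $k$ and $t$, the set $\bdy\D\cup\eta_1\cup\dots\cup\eta_{k-1}\cup\eta_k([0,t])$ is local, and its harmonic function takes values in $[-a,b]$.
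\end{itemize}

Property (T3) is the construction of two-valued sets in~\cite{asw,as}: one repeatedly draws level lines whose two boundary values both lie in $[-a,b]$.

\subsection{Level lines cannot hit high curves}
\label{sec-hit}

Statements like the next one are standard, see e.g.~\cite{dubedat,ig1,asw}. We give a proof since we need to allow the harmonic function to be unbounded away from the hitting point.

\begin{lem}\label{lem-hit}
Let $\Phi$ be a GFF, let $\{\eta_k\}$ be the curves of {\rm (T3)} for $\A_{-a,b}(\Phi)$, and let $Y$ be a local set of $\Phi$. Almost surely, there do not exist $k$, times $s<\tau$, and a component $V$ of $\D\setminus Y$ such that, with $p:=\eta_k(\tau)$,
\begin{enumerate}[$(a)$]
\item $\eta_k([s,\tau))\subset V$ and $p\notin\bdy\D\cup\eta_1\cup\dots\cup\eta_{k-1}$;
\item $p$ lies on an open simple arc which is a relatively open subset of $Y$;
\item $\liminf_{V\ni w\to p}h_Y(w)>b$.
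\end{enumerate}
\end{lem}

\begin{proof}
\textit{Step 1: reductions.} We may fix $k$ and a rational $s>0$, and assume that $\eta_k([s,\tau])$ avoids $\bdy\D$ and the earlier curves. Let $K_t$ be the local set in (T3) and let $H_t:=h_{Y\cup K_t}$. We condition throughout on $(Y,\Phi_Y)$, the curves drawn up to time $s$, and $\Phi_{Y\cup K_s}$.

The tip $\eta_k(s)$ is on the boundary of exactly one component of $\D\setminus(Y\cup K_s)$. Map this simply connected domain conformally onto $\HH$, sending the tip to $\infty$, and view each $H_t$ in these coordinates. Let $\zeta$ be the image of $\eta_k$ from time $s$ until it leaves the domain. Choose $R$ so large that $\{x\in\R:|x|\geq R\}$ corresponds to the two sides of a final segment of $\eta_k([0,s])$. Since $\eta_k$ is simple, $\zeta$ ends at a point $x\in(-R,R)$.

By (L2) and (T3), $H_s$ is bounded near $\infty$. Suppose that $(a)$--$(c)$ hold. By $(b)$, the inverse of our conformal map extends continuously to $x$. By $(c)$ and (L2), it follows that $\liminf_{w\to x}H_s(w)>b$. In particular $H_s$ is bounded below on $\zeta$.

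It is therefore enough to fix rational numbers $x_0\in\R$ and $r,u,L>0$ such that
\[
I:=[x_0-2r,x_0+2r]\subset[-R,R]\quad\text{and}\quad H_s\geq b+u\ \text{ on }\ N:=\HH\cap B_{3r}(x_0),
\]
and to show that the event
\[
E:=\{\text{$\zeta$ ends in $(x_0-r,x_0+r)$ and $H_s>-L$ on $\zeta$}\}
\]
has probability zero.
\medskip

\noindent\textit{Step 2: a martingale bound.} For small $\delta>0$, let $\sigma$ be the first time $t$ at which $\dist(\zeta(t),[-R,R])\le\delta$ or $H_s(\zeta(t))\le-L$. For rational $t\in(s,\sigma)$, (L2) and (T3) show that $H_t-H_s$ is harmonic off $\zeta((s,t])$, is bounded near $\infty$, tends to zero on $\R$, and has boundary values at most $b-H_s$ on $\zeta((s,t])$. These boundary values are at most $b+L$ everywhere and at most $-u$ in $N$.

Let $P_t(w)$ be the probability that a Brownian motion from $w$ hits $\zeta((s,t])$ before $\R$, and let $Q(w)$ be the probability that it leaves $N$ before hitting $\R$. By the maximum principle,
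\begin{equation}\label{eqn-max}
H_t(w)-H_s(w)\le-uP_t(w)+(b+L+u)Q(w).
\end{equation}
Take $w=y+i\delta/2$ with $y\in I$. Up to time $\sigma$ the curve stays at distance at least $\delta/2$ from $w$. Hence $H_{t\wedge\sigma}(w)$ is the conditional expectation of a fixed average of the field around $w$, and it is a continuous martingale (see~\cite[Proposition 6.5]{ig1}). So~\eqref{eqn-max} extends to $t=\sigma$, where its left side has mean zero. As $Q(w)\le C\delta$, we get
\begin{equation}\label{eqn-flux}
\E\int_I P_\sigma(y+i\delta/2)\,dy\le C\delta ,
\end{equation}
with $C$ not depending on $\delta$.

Let $E_\delta$ be the event that $\zeta(\sigma)=x'+i\delta$ for some $x'$ with $|x'-x_0|<r$. On this event, let $y$ satisfy $4\delta\le d:=|y-x'|\le r$. With probability at least $c\delta/d$, a Brownian motion from $y+i\delta/2$ stays in $\{d/2<|\cdot-x'|<2d\}$ until it hits $\R$, and does so on the side of $x'$ opposite to $y$. Such a path, together with the segment $[y,y+i\delta/2]$, separates $\zeta(\sigma)$ from $\infty$. The stopped curve avoids the segment, so it meets the path. Integrating over $y$, the integral in~\eqref{eqn-flux} is at least $c\delta\log(r/4\delta)$ on $E_\delta$. Thus $\PP[E_\delta]\to0$ as $\delta\to0$. On $E$, the event $E_\delta$ occurs for all small $\delta$, so $\PP[E]=0$.
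\end{proof}

\subsection{Barriers}
\label{sec-barrier}

We need to bound the probability that SLE$_4(\rho)$ comes near a boundary point, with explicit dependence on $\rho$ as $\rho\to0$. The sharp exponent for fixed $\rho$ is known~\cite{miller-wu,lawler}, and the two processes in the following proof are the ones used for such estimates in~\cite{lawler}.

\begin{lem}\label{lem-sle}
There is a universal constant $C$ such that if $\rho\in(0,1]$ and $\gamma$ is an SLE$_4(\rho)$ in $\HH$ with force point $0^+$, then
\[
\PP[\dist(1,\gamma)\le r]\le C\rho^{-1}r^{1+\rho/2},\qquad\forall r>0 .
\]
\end{lem}

\begin{proof}
Let $g_t$ be the Loewner maps. The driving function $W_t$ and the force point $V_t$ satisfy
\[
dW_t=2\,dB_t+\frac{\rho\,dt}{W_t-V_t},\qquad dV_t=\frac{2\,dt}{V_t-W_t}.
\]
Let $\beta:=1+\rho/2$ and
\[
Z_t:=\frac{g_t(1)-V_t}{g_t(1)-W_t}\in(0,1],\qquad S_t:=\log\frac{g_t'(1)}{g_t(1)-V_t},
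\]
so that $Z_0=1$ and $S_0=0$. It\^o's formula gives
\[
dS_t=\frac{2Z_t\,dt}{(1-Z_t)(g_t(1)-W_t)^2},\qquad
dZ_t=-(\beta-1+Z_t)\,dS_t+\frac{2Z_t\,dB_t}{g_t(1)-W_t}.
\]
In the time $S$, the process $Z$ therefore has generator $\mathcal L=z(1-z)\partial_z^2-(\beta-1+z)\partial_z$. Let $\psi(z):=z^\beta+z+\frac{\beta-1}{2\beta}$. Since $\mathcal Lz^\beta=-\beta^2z^\beta$,
\[
\mathcal L\psi+\beta\psi=(\beta-1)\left(z-\tfrac12-\beta z^\beta\right)\le0\quad\text{on }(0,1],
\]
where we used $z-\frac12\le z^2\le\beta z^\beta$. So $e^{\beta S_t}\psi(Z_t)$ is a positive supermartingale. As $\rho/8\le\psi\le3$, we get $\E[e^{\beta S_\infty}]\le24/\rho$. The Koebe quarter theorem, applied after Schwarz reflection across $\R_+$, gives $e^{-S_t}\le4\dist(1,\gamma([0,t]))$. We conclude by Markov's inequality.
\end{proof}

Let $J:=\{e^{i\phi}:|\phi|\le\pi/4\}$. If $\gamma$ is a crosscut of $\D$ between the endpoints of $J$, its \textbf{inside} is the component of $\D\setminus\gamma$ adjacent to $J$, and its \textbf{outside} is the other component.

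\begin{prop}\label{prop-barrier}
There are universal constants $M_0$ and $C$ such that the following is true. Let $\Gamma$ be a GFF on $\D$, let $u\in(0,1/4]$, and let $M\geq M_0$. There is a crosscut $\gamma$ between the endpoints of $J$ which is a local set of $\Gamma$, is determined by $\Gamma$, and satisfies:
\begin{enumerate}[$(i)$]
\item a.s.\ $h_\gamma\geq-u$ on the outside of $\gamma$;
\item with probability at least $1-e^{-M/2}$, the inside of $\gamma$ contains $\ol{B_{1/4}(0)}$;
\item if $x\in\bdy\D$ and $\operatorname{Re}x\le0$, then $\PP[\dist(x,\gamma)\le r]\le Cu^{-1}e^{\pi M}r^{1+u/\pi}$ for all $r>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v$ be the bounded harmonic function with boundary values $-\lambda$ on $J$ and $\lambda+u$ on $\bdy\D\setminus J$. For a GFF $X$ on $\D$, let $\gamma(X)$ be the level line of $X+v$ between the endpoints of $J$. By (L3) it is an SLE$_4(\rho)$ with $\rho=2u/\pi$. The function $H:=X_{\gamma(X)}+v$ is determined by the curve. It equals $-\lambda$ on the inside and is at least $\lambda$ on the outside.

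This curve has $0$ on its inside only with probability bounded away from $1$. To improve this, we push the field down near $0$. Fix a smooth radial probability density $\mu$ supported in $B_{1/4}(0)$, and let
\[
f:=-M\int G(\cdot,w)\mu(w)\,d^2w\le0 .
\]
By the Cameron--Martin theorem, the law of $\Gamma+f$ has density
\begin{equation}\label{eqn-cm}
\exp\left(-M(X,\mu)-\tfrac12M^2\Var(X,\mu)\right)
\end{equation}
with respect to the law of $X$. So we can define $\gamma:=\gamma(\Gamma+f)$.

Write $f=f_1+f_0$, where $f_1\le0$ is the harmonic extension of $f|_{\gamma\cup\bdy\D}$. Conditionally on the curve, weighting by~\eqref{eqn-cm} shifts the zero-boundary GFF off the curve by $f_0$. Hence $\gamma$ is local for $\Gamma$, with $h_\gamma=H-v-f_1$. On the outside this is at least $\lambda-(\lambda+u)$, which proves $(i)$.

Taking the conditional expectation of~\eqref{eqn-cm} given the curve, the law of $\gamma$ has density
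\[
D=\exp\left(-M\big[(H,\mu)-v(0)\big]-\tfrac12M^2\Sigma\right),\qquad \Sigma:=\iint(G-G_{\D\setminus\gamma})\,d\mu\,d\mu\geq0,
\]
with respect to the law of SLE$_4(\rho)$. Here $G_{\D\setminus\gamma}$ is the Green's function of $\D\setminus\gamma$. We have $v(0)=\lambda/2+3u/4\le\lambda-1/2$ and $H\geq-\lambda$, so $D\le e^{\pi M}$. A M\"obius map from $\D$ to $\HH$ taking $J$ to $\R_-$ takes $\{x\in\bdy\D:\operatorname{Re}x\le0\}$ to a compact subset of $(0,\infty)$. Thus $(iii)$ follows from Lemma~\ref{lem-sle} and scaling.

For $(ii)$, it suffices to show that $D\le e^{-M/2}$ unless $\ol{B_{1/4}(0)}$ is contained in the inside. If this disk is contained in the outside, then $(H,\mu)-v(0)\geq1/2$ and the bound holds. Otherwise $\gamma$ joins the disk to $\bdy\D$. Then a Brownian motion started in the disk hits $\gamma$ before leaving $B_{1/2}(0)$ with probability bounded below, so $\Sigma\geq c$ for a universal $c>0$. In this case $D\le e^{\pi M-cM^2/2}\le e^{-M/2}$ if $M_0$ is large enough.
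\end{proof}

\subsection{Proof of the comparison theorem}
\label{sec-compare}

\begin{proof}[Proof of Theorem~\ref{thm-compare}]
Write $A:=\A_{-a-3u,b+3u}(\Phi)$, $A':=\A_{-a,b}(\Phi')$ and $\ell:=\log\ep^{-1}$. We will show that for each $z\in\D$,
\begin{equation}\label{eqn-point}
\PP\big[\dist(z,A)\geq\ep/2,\ \dist(z,A')<\ep/32\big]\le3\ep^4 .
\end{equation}
If a point of $A'$ is at distance more than $\ep$ from $A$, then the event in~\eqref{eqn-point} occurs for the nearest point $z$ of $(\ep/64)\Z^2$. So a union bound over $O(\ep^{-2})$ points proves the theorem, provided $C_0$ is large.
\medskip

\noindent\textit{Step 1: the rotated field in a component of $\D\setminus A$.}
Since $\Psi$ is independent from $\Phi$, the Markov property of $\Psi$ gives a decomposition $\Psi=\Psi_A+\Psi^A$. Given $(A,\Phi_A,\Psi_A)$, the fields $\Phi^A$ and $\Psi^A$ are independent zero-boundary GFFs on $\D\setminus A$. Hence $\cos\theta\,\Phi^A+\sin\theta\,\Psi^A$ is also such a GFF, and $A$ is local for $\Phi'$.

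Condition on $(A,\Phi_A)$ and assume that $\dist(z,A)\geq\ep/2$. Let $O$ be the component of $\D\setminus A$ containing $z$. We assume that its label is $b+3u$; the other case follows by changing the signs of the fields. Let $\varphi:\D\to O$ be the conformal map with $\varphi(0)=z$ and $\varphi'(0)>0$. Note that $\varphi'(0)\geq\ep/2$. Then
\begin{equation}\label{eqn-decomp}
\Phi'\circ\varphi=\Gamma+(b+3u)\cos\theta+\sin\theta\,\mathfrak h ,
\end{equation}
where $\Gamma$ is a GFF on $\D$ independent from $\Psi_A$, and $\mathfrak h:=\Psi_A\circ\varphi$ is a centered Gaussian harmonic function. By the Koebe distortion theorem,
\begin{equation}\label{eqn-var}
\Var\mathfrak h(w)=\log\frac{\CR(\varphi(w),\D)}{\CR(\varphi(w),O)}\le\log\frac{8}{\ep(1-|w|)^2}.
\end{equation}
\smallskip

\noindent\textit{Step 2: two barriers.}
Let $\gamma_1$ be the crosscut of Proposition~\ref{prop-barrier} for $\Gamma$, with $M=8\ell$. Let $\gamma_2$ be the analogous crosscut with $-J$ in place of $J$. Let $U_1,U_2$ be their insides and set
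\[
F:=\ol{U_1}\cap\ol{U_2}.
\]
Since $J$ and $-J$ are disjoint, $F$ is a compact subset of $\D$. It is independent from $\mathfrak h$. With probability at least $1-2\ep^4$ it contains $B_{1/4}(0)$.
\medskip

\noindent\textit{Step 3: the harmonic function is small on $F$.}
For $k\geq0$, cover the set $\{2^{-k-1}<1-|w|\le2^{-k}\}$ by $O(2^k)$ disks of radius $2^{-k-3}$ centered in it. Let $B$ be one of these disks and let $x$ be a point of $\bdy\D$ closest to its center. If $\operatorname{Re}x\le0$, then $x\notin\ol{U_1}$, so $B$ can meet $F$ only if $\dist(x,\gamma_1)\le2^{1-k}$. If $\operatorname{Re}x\geq0$, the same holds with $\gamma_2$. By Proposition~\ref{prop-barrier},
\begin{equation}\label{eqn-meet}
\PP[B\cap F\ne\emptyset]\le Cu^{-1}\ep^{-8\pi}2^{-k(1+u/\pi)}.
\end{equation}

Let $2B$ be the concentric disk with twice the radius. By~\eqref{eqn-var}, $\Var\mathfrak h\le C(\ell+k)$ on $2B$. By subharmonicity, $\sup_B\mathfrak h^2$ is at most four times the average of $\mathfrak h^2$ over $2B$. Jensen's inequality then gives $\E\exp(c\sup_B\mathfrak h^2/(\ell+k))\le2$. Combining this with~\eqref{eqn-meet} and the independence of $F$ and $\mathfrak h$, we obtain for $y>0$ that
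\[
\PP\Big[\sup_F|\mathfrak h|\geq y\Big]\le Cu^{-1}\ep^{-8\pi}\sum_{k\geq0}\exp\left(-2\alpha k-\frac{cy^2}{\ell+k}\right),\qquad\alpha:=\frac{u\log2}{2\pi}.
\]
Since $\alpha(\ell+k)+cy^2/(\ell+k)\geq2y\sqrt{c\alpha}$, the sum is at most $Cu^{-1}\ep^{-1}e^{-c'y\sqrt u}$. All of these constants are universal. Take $y=u/\theta$. By~\eqref{eqn-range}, $y\sqrt u\geq C_0\ell$ and $u\geq\ep$. So if $C_0$ is large enough,
\begin{equation}\label{eqn-small}
\PP\Big[\sin\theta\,\sup_F|\mathfrak h|\geq u\Big]\le\ep^4 .
\end{equation}
\smallskip

\noindent\textit{Step 4: the level lines of $\Phi'$ avoid $\varphi(F)$.}
For $j=1,2$, (L1) shows that $Y_j:=A\cup\varphi(\gamma_j\cap\D)$ is a local set of $\Phi'$. The domain $V_j:=\varphi(\D\setminus\ol{U_j})$ is one of its complementary components. By~\eqref{eqn-range}, we have $(b+3u)(1-\cos\theta)\le u/2$ if $C_0$ is large in terms of $L$. So~\eqref{eqn-decomp} and Proposition~\ref{prop-barrier}$(i)$ give
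\[
h_{Y_j}\geq b+\tfrac32u+\sin\theta\,\mathfrak h\circ\varphi^{-1}\quad\text{on }V_j .
\]
Suppose that the event in~\eqref{eqn-small} does not occur. Then there is an open set $N$ with $\varphi(F)\subset N\subset O$ such that
\begin{equation}\label{eqn-high}
h_{Y_j}\geq b+u/2\quad\text{on }V_j\cap N,\qquad j=1,2 .
\end{equation}

Let $\{\eta_k\}$ be the curves of (T3) for $A'$. Suppose that one of them meets $\varphi(F)$, and let $\eta_k$ be the first which does. By shrinking $N$, we may assume that $N$ is disjoint from the earlier curves. In particular $\eta_k$ starts outside of $N$. So there are times $s<\tau'$ such that $\eta_k([s,\tau'])\subset N$, $\eta_k(s)\notin\varphi(F)$ and $\eta_k(\tau')\in\varphi(F)$.

Since $O\setminus\varphi(F)=V_1\cup V_2$, we have $\eta_k(s)\in V_j$ for some $j$. The curve then leaves $V_j$ at a time $\tau\in(s,\tau']$, at a point of $\varphi(\gamma_j\cap\D)\cap N$. By~\eqref{eqn-high} and Lemma~\ref{lem-hit}, applied to $\Phi'$ and $Y_j$, this has probability zero.

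We conclude that, off an event of probability at most $3\ep^4$, the set $A'$ avoids the open set $\varphi(B_{1/4}(0))$. By the Koebe quarter theorem, this set contains $B_{\ep/32}(z)$. This proves~\eqref{eqn-point}.
\end{proof}

\section{The dynamics}
\label{sec-dynamics}

We now return to the Ornstein--Uhlenbeck GFF. In Section~\ref{sec-chain} we prove Theorem~\ref{thm-main} by dyadic chaining. We then prove Theorem~\ref{thm-union} in Section~\ref{sec-union} and Theorem~\ref{thm-times} in Section~\ref{sec-times}.

\subsection{Construction at all times}
\label{sec-chain}

Almost surely, the sets $\A_{-a,b}(\Phi_t)$ are defined and monotone in $(a,b)$ for all dyadic rational $t,a,b$ with $(a,b)\in\Par$. For arbitrary $t\in\R$ and $(a,b)\in\Par$, we define
\begin{equation}\label{eqn-def}
A_t(a,b):=\bigcap_{\delta>0}\ol{\bigcup\big\{\A_{-a',b'}(\Phi_s): s,a',b'\text{ dyadic},\ |s-t|<\delta,\ a'<a+\delta,\ b'<b+\delta\big\}} .
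\end{equation}
This is a decreasing intersection of compact connected sets containing $\bdy\D$, so it is compact and connected. Property $(ii)$ of Theorem~\ref{thm-main} is immediate from the definition.

We will use the next proposition with two choices of the spatial error.

\begin{prop}\label{prop-chain}
Let $\ell_n=pn$ for some $p\geq3$, or let $\ell_n=2^{n/4}$. Put
\[
\ep_n:=e^{-\ell_n},\qquad u_n:=(2^{-n/2}\ell_n)^{2/3}.
\]
For each $L$ there is a constant $C$ such that a.s., for all large enough $n$,
\begin{equation}\label{eqn-chain}
A_t(a,b)\subset\Nb_{C\ep_n}\big(A_s(a+Cu_n,b+Cu_n)\big)
\end{equation}
for all $s,t\in[-L,L]$ with $|s-t|\le2^{-n}$ and all $(a,b)\in\Par\cap[0,L]^2$.
\end{prop}

\begin{proof}
If $0<|s-t|\le2^{-n}$, the pair $(\Phi_s,\Phi_t)$ has the law of $(\Phi,\Phi')$ in Theorem~\ref{thm-compare}, with $\cos\theta=e^{-|s-t|}$ and hence $\theta=O(2^{-n/2})$. For large $n$, condition~\eqref{eqn-range} therefore holds with $\ep=\ep_n$ and $u$ a large constant multiple of $u_n$.

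Apply the theorem to all ordered pairs of adjacent times in $2^{-n}\Z\cap[-L-1,L+1]$ and all parameters in $\Par\cap2^{-n}\Z^2\cap[0,L+2]^2$. There are $O(8^n)$ choices and $\sum_n8^n\ep_n<\infty$. By the Borel--Cantelli lemma, a.s.\ all of these inclusions hold for large $n$. Since $2^{-n}\le u_n$, rounding up extends them to all dyadic parameters, with a larger constant in front of $u_n$.

Two dyadic times at distance at most $2^{1-n}$ are joined by a finite chain of adjacent pairs which uses at most four steps of length $2^{-m}$ for each $m\geq n$. Also, $\sum_{m\geq n}u_m=O(u_n)$ and $\sum_{m\geq n}\ep_m=O(\ep_n)$. Composing the inclusions along the chain gives
\begin{equation}\label{eqn-dyadic}
\A_{-a,b}(\Phi_t)\subset\Nb_{C\ep_n}\big(\A_{-a',b'}(\Phi_s)\big)
\end{equation}
whenever $n$ is large, $s,t,a,b$ are dyadic and at most $L+1/2$ in absolute value, $|s-t|\le2^{1-n}$, and $a'\geq a+Cu_n$, $b'\geq b+Cu_n$ are dyadic.

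Now let $s,t,a,b$ be as in the statement and let $x\in A_t(a,b)$. By~\eqref{eqn-def}, $x=\lim_jx_j$ with $x_j\in\A_{-a_j,b_j}(\Phi_{t_j})$ for dyadic $(t_j,a_j,b_j)\to(t,a,b)$. Choose dyadic $s_j\to s$, and dyadic $a',b'$ with $a'-a$ and $b'-b$ in $(Cu_n,2Cu_n)$. By~\eqref{eqn-dyadic}, for large $j$ there is a point of $\A_{-a',b'}(\Phi_{s_j})$ within distance $C\ep_n$ of $x_j$. Any subsequential limit of these points lies in $A_s(a',b')$. This gives~\eqref{eqn-chain} with $2C$ in place of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Property $(iii)$ is Proposition~\ref{prop-chain} with $\ell_n=pn$ and $2^{-n-1}<\delta\le2^{-n}$.

To prove $(i)$, fix $(t,a,b)$ and dyadic times $t_n\neq t$ with $|t-t_n|\le2^{-n}$. Take $\ell_n=3n$. Let $a',a'',b',b''$ be dyadic with $a<a'<a''$ and $b<b'<b''$. By Theorem~\ref{thm-compare} and the Borel--Cantelli lemma, a.s.\ for large $n$,
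\[
\A_{-a,b}(\Phi_t)\subset\Nb_{\ep_n}\big(\A_{-a',b'}(\Phi_{t_n})\big)
\quad\text{and}\quad
\A_{-a',b'}(\Phi_{t_n})\subset\Nb_{\ep_n}\big(\A_{-a'',b''}(\Phi_t)\big).
\]
The first inclusion, for all such $a',b'$, gives $\A_{-a,b}(\Phi_t)\subset A_t(a,b)$. By~\eqref{eqn-def} and~\eqref{eqn-dyadic}, we also have $A_t(a,b)\subset\Nb_{C\ep_n}(\A_{-a',b'}(\Phi_{t_n}))$ for large $n$. So the second inclusion gives $A_t(a,b)\subset\A_{-a'',b''}(\Phi_t)$.

It remains to check that $\A_{-a'',b''}(\Phi_t)$ decreases a.s.\ to $\A_{-a,b}(\Phi_t)$ as $(a'',b'')\downarrow(a,b)$. For a point $z$ with rational coordinates, the complementary components containing $z$ increase to a simply connected subdomain of the component $O$ of $\D\setminus\A_{-a,b}(\Phi_t)$ containing $z$. By (T2), their conformal radii converge in law to that of $O$, and hence a.s.\ by monotonicity. By the Schwarz lemma the subdomain is all of $O$. This proves $(i)$.

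Finally, two families $A,\widetilde A$ satisfying $(i)$--$(iii)$ agree a.s.\ at all rational $(t,a,b)$. Applying $(iii)$ to each of them, with an intermediate rational time, gives $A_t(a,b)\subset\Nb_u(\widetilde A_t(a+u,b+u))$ for all $(t,a,b)$ and all $u>0$. By $(ii)$, $A_t(a,b)\subset\widetilde A_t(a,b)$. The reverse inclusion holds by symmetry.
\end{proof}

\subsection{The set of visited points}
\label{sec-union}

The point of the next proof is that, at spatial resolution $r$, only polylogarithmically many times are needed to see the whole evolution.

\begin{proof}[Proof of Theorem~\ref{thm-union}]
The lower bound holds because $\A_{-a,b}(\Phi_0)$ a.s.\ has dimension $2-\pi^2/(2(a+b)^2)$, by the main theorem of~\cite{ssv}.

For the upper bound, fix an integer $L\geq a+b$ and a number $u>0$. Let $\mathcal U:=\bigcup_{|t|\le L}A_t(a,b)$ and $\chi:=\pi^2/(2(a+b+2u)^2)$. We use Proposition~\ref{prop-chain} with $\ell_n=2^{n/4}$. For $j\geq1$, let $n$ be the smallest positive integer such that $C\ep_n\le2^{-j}$. Then $2^n=O(j^4)$, and a.s.\ for large $j$,
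\[
\mathcal U\subset\Nb_{2^{-j}}(\mathcal U_j),\qquad
\mathcal U_j:=\bigcup_{s\in2^{-n}\Z\cap[-L,L]}\A_{-a-u,b+u}(\Phi_s).
\]
A Brownian motion stays in an interval of length $a+b+2u$ for time $T$ with probability $O(e^{-\chi T})$. So (T2) and the Koebe quarter theorem give
\[
\PP\big[\dist(z,\mathcal U_j)\le2^{1-j}\big]=O(j^42^{-\chi j}),
\]
uniformly for $z$ in a compact subset of $\D$. Summing over $j$ proves the assertion about a fixed point.

Next, sum over the points $z\in2^{-j}\Z^2$ of a compact subset of $\D$, and apply Markov's inequality and the Borel--Cantelli lemma. This shows that the intersection of $\mathcal U$ with any compact subset of $\D$ has upper Minkowski dimension at most $2-\chi$. The circle $\bdy\D$ has dimension $1<2-\chi$. We conclude by sending $u\to0$ and $L\to\infty$.
\end{proof}

\subsection{Exceptional times}
\label{sec-times}

\begin{proof}[Proof of Theorem~\ref{thm-times}]
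The stationary sequence $(\Phi_t)_{t\in\Z}$ is mixing, and each label has probability $1/2$. So a.s.\ both labels occur at $z$. The closures of the two sets of dyadic times with a given label are then non-empty and cover $\R$. Hence they intersect, which means that there is a flip time.

For the dimension bounds, fix an integer $L\geq10$. Apply Proposition~\ref{prop-chain} with $\ell_n=3n$, and write $u:=Cu_n=O(2^{-n/3}n^{2/3})$. We call the points of $2^{-n}\Z\cap[-L,L]$ \textbf{grid times}. In each of the two steps below we mark each grid time with probability $O(u)$. We then show that a.s., for large $n$, every time in the set under consideration is within $2^{-n}$ of a marked grid time. The expected number of marked times is $O(2^{2n/3}n^{2/3})$, so Markov's inequality and the Borel--Cantelli lemma bound the dimension of the set by $2/3$.
\medskip

\noindent\textit{Step 1: flip times.}
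Let $T_t(a,b):=\log\CR(z,\D)-\log\CR(z,\D\setminus A_t(a,b))$. By Theorem~\ref{thm-union}, $z$ is at positive distance from the union of all of the sets in Proposition~\ref{prop-chain}. By the Beurling estimate, replacing one of these sets by its $C\ep_n$-neighborhood changes the logarithm of the conformal radius by $O(\ep_n^{1/2})$, with a random constant. Hence a.s.\ for large $n$,
\begin{equation}\label{eqn-cr}
T_t(a,b)\le T_s(a+u,b+u)+n^{-2}
\end{equation}
for all $s,t,a,b$ as in that proposition.

Call a grid time $s$ \textbf{positive} if the label at $z$ for $A_s(\pi-u,\pi+u)$ is $\pi+u$ and
\[
T_s(\pi-u,\pi+1)>T_s(\pi-u,\pi+u)+2n^{-2}.
\]
Define \textbf{negative} grid times by exchanging the roles of the two heights. By (T1) and (T2), each of these two events has probability at least $\frac{\pi-u}{2\pi}-O(e^{-cn^2})$. They are disjoint, since they force opposite labels for $A_s(\pi+u,\pi+u)$. We mark $s$ if it is neither positive nor negative, which has probability $O(u)$.

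Suppose that $s$ is positive, and that $t\in[-L,L]$ is a dyadic time with $|s-t|\le2^{-n}$ at which the CLE$_4$ loop around $z$ has label $-\pi$. Using (T1) for the two equalities and~\eqref{eqn-cr} for the two weak inequalities, we get
\begin{align*}
T_t(\pi,\pi)=T_t(\pi,\pi+1+u)&\geq T_s(\pi-u,\pi+1)-n^{-2}\\
&>T_s(\pi-u,\pi+u)+n^{-2}\\
&=T_s(\pi+u,\pi+u)+n^{-2}\geq T_t(\pi,\pi),
\end{align*}
a contradiction. So the label is $\pi$ at all dyadic times within $2^{-n}$ of a positive grid time. The symmetric statement holds for negative grid times. Hence a grid time nearest to a flip time in $(-L,L)$ must be marked.
\medskip

\noindent\textit{Step 2: discontinuities of the carpet.}
Let $A_t^-$ be the closure of $\bigcup_{\pi/2\le a<\pi}A_t(a,a)$. If $A_t^-=A_t(\pi,\pi)$, then $A_t(a,a)\to A_t(\pi,\pi)$ in the Hausdorff distance as $a\to\pi$ from either side. In this case~\eqref{eqn-main} shows that $s\mapsto A_s(\pi,\pi)$ is continuous at $t$. So at each discontinuity time $t$, there are a point $w\in\D$ with rational coordinates and a rational $r>0$ such that
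\begin{equation}\label{eqn-jump}
\dist(w,A_t(\pi,\pi))<r/20\quad\text{and}\quad\dist(w,A_t^-)>2r .
\end{equation}
It suffices to treat one pair $(w,r)$. Mark a grid time $s$ if
\[
\dist\big(w,A_s(\pi+u,\pi+u)\big)<r/10\quad\text{and}\quad\dist\big(w,A_s(\pi-2u,\pi-2u)\big)>r .
\]
By~\eqref{eqn-chain}, for large $n$ a grid time nearest to any $t\in[-L,L]$ satisfying~\eqref{eqn-jump} is marked.

If $s$ is marked, then by the Koebe quarter theorem the conformal radii seen from $w$ of the complements of these two sets differ by a factor of at least $5/2$. By (T1) and (T2), the logarithm of their ratio has the law of the exit time from $(-\pi-u,\pi+u)$ of a Brownian motion started at distance $3u$ from an endpoint. This exit time has mean $O(u)$. By Markov's inequality, $s$ is marked with probability $O(u)$.
\end{proof}

\section{Open problems}
\label{sec-open}

The heuristic balance at the end of Section~\ref{sec-intro} suggests that our exponents are the right ones, but we have proved only one-sided bounds.

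\begin{prob}
Does the set of flip times for a given point have Hausdorff dimension exactly $2/3$?
\end{prob}

The height $\pi$ is the smallest one at which the loops of $\A_{-a,a}$ avoid each other and $\bdy\D$~\cite{as}. This makes these properties natural candidates for failure at exceptional times.

\begin{prob}
Are the components of $\D\setminus A_t(\pi,\pi)$ bounded by continuous loops at all times? Are there times at which one of them touches $\bdy\D$?
\end{prob}

The other dynamics considered in~\cite{es-thick} is the additive stochastic heat equation. It refreshes small scales faster than large ones, so the field at one time is no longer a small rotation of the field at a nearby time, and Theorem~\ref{thm-compare} does not apply.

\begin{prob}
For the stochastic heat equation, is there a version of the two-valued sets such that $\{(a,b,z):z\in A_t(a,b)\}$ depends continuously on $t$?
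\end{prob}

\end{document}
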